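# Laws of optimal length for finite simple groups of Lie type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda(G)$ be the length of the shortest two-variable law of a finite simple group of Lie type $G=X(q)$. Bradford and Thom proved that $\lambda(G)\ll_X q^a(\log q)^{O_X(1)}$, where the explicit integer $a$ is optimal except possibly for the Suzuki groups. For $a\ge2$ we remove the logarithmic factor and obtain a leading constant independent of the type: $q^a\le\lambda(G)\le(64+o(1))q^a$ as $q\to\infty$. For $\mathrm{PSL}_3(q)$, $\mathrm{PSU}_3(q)$ and $G_2(q)$ we prove $\lambda(G)\ll q\log^3q$. Along the way we show that Cayley graphs of logarithmic girth of finite simple groups of Lie type of bounded rank are expanders.

## 1. Introduction

A *law* for a group $G$ is a non-trivial word $w\in F_2=\langle x,y\rangle$ such that $w(g,h)=1$ for all $g,h\in G$. Let $\lambda(G)$ be the least length of a law. A law for $G$ is also a law for every *section* of $G$, that is, every quotient of a subgroup.

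Let $G=X(q)$ be a finite simple group of Lie type in characteristic $p$. We write $l$ for the subscript of $X$. Our conventions are that ${}^2A_l(q)=\mathrm{PSU}_{l+1}(q)$, and that $q$ is an odd power of $p$ for the Suzuki and Ree groups. Using the standard isomorphisms, we assume $l\ge2$ for ${}^2A_l$ and $C_l$, $l\geq3$ and $p$ odd for $B_l$, and $l\ge4$ for $D_l$ and ${}^2D_l$. Define $a=a(X)$ as follows; for $D_l$ it also depends on the parity of $p$.

| $X$ | $a$ |
|---|---|
| $A_l,\ {}^2A_l$ | $\lfloor (l+1)/2\rfloor$ |
| $C_l$ | $l$ |
| $B_l,\ {}^2D_l$ | $2\lfloor l/2\rfloor$ |
| $D_l$ | $l-2$ if $l$ is even and $p$ is odd; otherwise $l-1$ |
| $E_7,\ E_8$ | $7$ |
| $E_6,\ {}^2E_6,\ F_4$ | $4$ |
| ${}^3D_4$ | $3$ |
| ${}^2F_4$ | $2$ |
| $G_2,\ {}^2G_2,\ {}^2B_2$ | $1$ |

### Previous results

Hadad [Ha] proved $\lambda(\mathrm{PSL}_2(q))\ge(q-1)/3$. Building on his work, Kozma and Thom [KT] proved $\lambda(X(q))\le q^{O(l)}$. The best general result is the main theorem of Bradford and Thom [BT]:
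$$q^a\ll\lambda(X(q))\ll_X q^a(\log q)^{O_X(1)}.\tag{1}$$
For ${}^2B_2$ the lower bound in (1) is replaced by $q^{1/2}$, which comes from [BGT2]. The exponent of the logarithm depends on the type and is not explicit.

If $a=l$, or $G$ is a Suzuki or Ree group, all element orders are $O_X(q^a)$. In those cases the logarithm is easily avoided by combining power words, at the price of a constant that grows with the rank. This method fails for the other types. For example, $\mathrm{PSL}_n(q)$ has elements of order about $q^{n-1}$, while $a=\lfloor n/2\rfloor$.

### New results

**Theorem A.** *Fix a type $X$, and let $G=X(q)$ with $q$ sufficiently large.*

1. *If $a\ge2$, then*
$$q^a\le\lambda(G)\le64\,q^a+O_X\big(q^{a-1/2}\log^3q\big).$$
*The constant $64$ can be replaced by $8$ for $\mathrm{PSL}_{2a}(q)$ and for all types with $a=l$, including $\mathrm{PSp}_{2a}(q)$.*
2. *If $G$ is $\mathrm{PSL}_3(q)$, $\mathrm{PSU}_3(q)$ or $G_2(q)$, then $q\le\lambda(G)\ll q\log^3q$.*

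The remaining types $A_1$, ${}^2B_2$, ${}^2G_2$ have laws of length $O(q)$; see §2. Consequently
$$\lambda(X(q))=\Theta_X(q^a)\qquad\text{for every }X\notin\{A_2,\ {}^2A_2,\ G_2,\ {}^2B_2\}.$$
For instance, $\mathrm{PSL}_n(q)$ and $\mathrm{PSU}_n(q)$ have shortest laws of length $\Theta_n(q^{\lfloor n/2\rfloor})$ for $n\ge4$, and $\lambda(E_8(q))=\Theta(q^7)$.

We do not close the gap for the Suzuki groups, or decide whether a logarithm is needed in part 2. The error term in part 1 depends on $X$, so the theorem does not address fixed $q$ and growing rank.

The proof uses two further results. A tuple $(s_1,\dots,s_k)$ in a finite group $S$ has *girth greater than $n$* if it satisfies no non-trivial relation of length at most $n$. It is *$\varepsilon$-expanding* if convolution with
$$\mu=\frac1{2k}\sum_{i=1}^k(\delta_{s_i}+\delta_{s_i^{-1}})$$
has norm at most $1-\varepsilon$ on the mean-zero functions in $\ell^2(S)$.

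**Theorem B.** *Fix a type $Y$, an integer $k\ge2$ and $\kappa>0$. There is $\varepsilon>0$ such that, for all sufficiently large $r$, every generating $k$-tuple of $S=Y(r)$ of girth greater than $\kappa\log|S|$ is $\varepsilon$-expanding.*

For $\mathrm{SL}_2$ over prime fields this is due to Bourgain and Gamburd [BG]. Expansion is conjectured without any girth hypothesis. Becker and Breuillard [BB] prove it for fields of bounded degree outside a sparse set of primes, and over all finite fields outside a small set of tuples.

Put $c(Y)=2$ for $Y={}^2D_l,{}^3D_4$, and $c(Y)=1$ otherwise.

**Theorem C.** *Fix $Y$ and $k\ge2$. There is a non-trivial word in $F_k$ of length $O_{Y,k}(r^{c(Y)}\log^3r)$ that lies in the kernel of every epimorphism $F_k\to Y(r)$.*

For $k=2$, this is proved in [BT] with $(\log r)^{O_Y(1)}$ in place of $\log^3r$.

### Method

As in [KT] and [BT], we use random words to hit a large set of elements of small order. To make these words short, we first dispose of all tuples satisfying a short relation, which is cheap. Theorem B applies to the other tuples.

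We replace the induction over maximal subgroups in [BT] by the Larsen–Pink theorem, applied to $\langle g,h\rangle$. When $a\geq2$, every composition factor other than $\mathrm{PSL}_2(q^a)$ can be handled with a power saving. Subgroups that have this composition factor are so constrained that the rest of the construction costs only an absolute constant.

## 2. Words

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Let $k\geq2$, and let $x,y$ be the first two basis elements of $F_k$.

The centralizer of a non-trivial element of $F_k$ is cyclic and malnormal, and it cannot contain both $x^2$ and $y^2$. Hence, for non-trivial $w,w'\in F_k$, there is $t\in\{1,x^2,y^2\}$ with $[w,(w')^t]\ne1$. Choose such a $t$ and put
$$w\star w'=[w,(w')^t].$$
This word lies in the normal closure of $w$ and in that of $w'$. Its length is at most $2|w|+2|w'|+8$.

**Lemma 2.1** ([KT, Lemma 2.2]). *Given non-trivial $w_1,\dots,w_m\in F_k$, there is a non-trivial word of length at most $16m^2\max_i|w_i|$ in the normal closure of each $w_i$.*

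*Proof.* Apply $\star$ along a binary tree of depth $n=\lceil\log_2m\rceil$, repeating words if necessary. The result has length at most $4^n(\max_i|w_i|+8/3)$. ∎

We call such a word a *combination* of the $w_i$. It vanishes wherever one of the $w_i$ does. For example, every element order divides one of

- $p,\ q\pm1$ in $A_1(q)$;
- $4,\ q-1,\ q\pm\sqrt{2q}+1$ in ${}^2B_2(q)$;
- $18,\ q\pm1,\ q\pm\sqrt{3q}+1$ in ${}^2G_2(q)$.

Combining the corresponding powers of $x$ gives laws of length $O(q)$ for these groups.

For non-trivial $\eta,w\in F_2$, choose $t\in\{x^2,y^2\}$ with $[w,w^t]\neq1$, and put
$$\eta\circ w=\eta(w,w^t).$$
This word is non-trivial, because $w$ and $w^t$ freely generate a free group. Its length is at most $|\eta|(|w|+4)$. It vanishes at $(g,h)$ whenever $w(g,h)$ lies in a normal subgroup of $\langle g,h\rangle$ for which $\eta$ is a law.

The next lemma is a variant of Hadad's degree argument.

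**Lemma 2.2.** *For every prime power $Q\ge3$, we have $\lambda(\mathrm{PSL}_2(Q))\ge Q$.*

*Proof.* Let $A(t)=\begin{pmatrix}t&-1\\1&0\end{pmatrix}$, and choose $C\in\mathrm{GL}_2(Q)$ with no zero entry. Then $C^{-1}$ has no zero entry either. The matrices $A^{\pm1}$ and $CA^{\pm1}C^{-1}$ have degree one in $t$, with rank-one leading coefficients
$$E_{11},\quad E_{22},\quad CE_{11}C^{-1},\quad CE_{22}C^{-1}.$$
A product of two of these is zero only if they belong to mutually inverse letters.

So for a reduced word $w\neq1$, the matrix $w(A,CAC^{-1})$ has degree $|w|$ and a leading coefficient of rank one. In particular it is not scalar. An off-diagonal entry, or the difference of the diagonal entries, is therefore a non-zero polynomial of degree at most $|w|$. If $w$ is a law, this polynomial vanishes on $\mathbb F_Q$. ∎

## 3. Results quoted from the literature

Write $\mathbb K=\overline{\mathbb F}_p$. Besides standard facts about groups of Lie type [GLS, MT] and Zsigmondy's theorem, we use the following.

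**(F1)** [LP, Theorem 0.2]. For every $d$ there is $J=J(d)$, independent of $p$, with the following property. Every finite $H\le\mathrm{GL}_d(\mathbb K)$ has normal subgroups $H_3\le H_2\le H_1$ such that $|H:H_1|\le J$, the group $H_1/H_2$ is a direct product of simple groups of Lie type in characteristic $p$, the group $H_2/H_3$ is abelian of order prime to $p$, and $H_3$ is a $p$-group.

**(F2)** [LP, Theorem 0.5 and §3]; see also [BGGT, §5] and [BB, §3]. Let $\mathbf Y$ be an adjoint simple algebraic group over $\mathbb K$, regarded as a matrix group through its adjoint representation. Call a subset *$\Delta$-dense* if every polynomial of degree at most $\Delta$ in the matrix entries that vanishes on the subset vanishes on $\mathbf Y$. There is $\Delta$, depending only on the root system, such that every $\Delta$-dense finite subgroup $K$ satisfies
$$(\mathbf Y^\sigma)'\le K\le\mathbf Y^\sigma$$
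for some Steinberg endomorphism $\sigma$. Conversely, for fixed $\Delta$, the simple group $Y(r)\le\mathbf Y$ is $\Delta$-dense when $r$ is large.

**(F3)** The Bourgain–Gamburd machine [BGGT, Proposition 3.1], combined with the product theorem [BGT1, PS] and quasirandomness [LS], gives the following. Fix $Y$, $k$ and $\theta,C>0$. Let $(s_1,\dots,s_k)$ generate $S=Y(r)$, with the $2k$ elements $s_i^{\pm1}$ distinct. Suppose that, for some even $n\le C\log|S|$,
$$\mu^{*n}(K)<|S|^{-\theta}\quad\text{for every proper subgroup }K<S.$$
Then the tuple is $\varepsilon$-expanding, where $\varepsilon=\varepsilon(Y,k,\theta,C)>0$.

**(F4)** [BT, §2.4 and Appendix]. Let $b=r+1$ for $Y={}^2A_l,{}^2E_6$; let $b=r^2-1$ for $Y={}^2D_l$; let $b=r^2-r+1$ for $Y={}^3D_4$; and let $b=r-1$ otherwise. The proportion of $s\in Y(r)$ with $s^b=1$ is at least a positive constant depending only on $Y$. Note that $b\le2r^{c(Y)}$.

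**(F5)** [BT, §4]. If $Y\ne{}^2B_2$ and $r$ is large, then $\mathrm{PSL}_2(r^{a(Y)})$ is a section of $Y(r)$.

**(F6)** The Borel–Tits theorem [GLS, Theorem 3.1.3]. If $H\le X(q)$ and $O_p(H)\ne1$, there is a proper parabolic subgroup $P$ with $H\le P$ and $O_p(H)\le O_p(P)$.

Lemma 2.2 and (F5) prove the lower bounds in Theorem A. We do not use the upper bound in (1).

We need (F1) in the following form.

**Lemma 3.1.** *Let $H\le\mathrm{GL}_d(\mathbb K)$ be finite, and put $\bar H=H/O_p(H)$. There are normal subgroups $A\le B$ of $\bar H$ such that $A$ is abelian, $|\bar H:B|\le J(d)$, and $B/A=\prod_iS_i$ with each $S_i$ simple of Lie type in characteristic $p$.*

*If $|S_i|>d!$, the preimage $K_i$ of $S_i$ in $B$ equals $L_iA$, where $L_i=K_i'$ is quasisimple and $L_i/Z(L_i)\cong S_i$. Distinct such $L_i$ commute.*

*Proof.* The group $\bar H$ acts faithfully on the direct sum of the composition factors of $\mathbb K^d$. Apply (F1) to $\bar H$. The normal $p$-subgroup is trivial, so we obtain $A$ and $B$ with $|A|$ prime to $p$.

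The group $A$ is diagonalizable, and $\bar H$ permutes the at most $d$ characters of $A$ that occur. The kernel of this permutation action centralizes $A$. Thus $C_{K_i}(A)/A$ is normal in $S_i$ and has index at most $d!$. If $|S_i|>d!$, it follows that $K_i$ is a central extension of $S_i$, which gives the assertions about $L_i$.

For two such indices $i\ne j$, the subgroup $[L_i,L_j]\le A$ is centralized by $L_i$. Since $L_i$ is perfect, the three subgroups lemma gives $[L_i,L_j]=1$. ∎

## 4. Logarithmic girth implies expansion

In this section $S=Y(r)$ is large, and $(s_1,\dots,s_k)$ is a generating tuple of girth greater than $\kappa\log|S|$. Constants may depend on $Y,k,\kappa$.

**Lemma 4.1.** *There is $D=D(Y)$ such that every proper subgroup $K<S$ fixes a line that $S$ does not fix, in some $\mathbb KS$-module of dimension at most $D$.*

*Proof.* Take $\mathbf Y$ and $\Delta$ as in (F2).

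Suppose that $K$ is not $\Delta$-dense. Let $R$ be the space of functions on $\mathbf Y$ given by polynomials of degree at most $\Delta$, with the translation action. Let $I\le R$ consist of the functions vanishing on $K$. Then $I$ is non-zero and $K$-invariant. If $I$ were $S$-invariant, its elements would vanish on $S$, contradicting the $\Delta$-density of $S$. So we can take the line $\bigwedge^{\dim I}I$ in $\bigwedge^{\dim I}R$.

Otherwise $(\mathbf Y^\sigma)'\le K\le\mathbf Y^\sigma$ for some $\sigma$. Let $S$ act on $\mathrm{End}(\mathrm{Lie}\,\mathbf Y)$ by
$$s\cdot T=\mathrm{Ad}(\sigma(s))\,T\,\mathrm{Ad}(s)^{-1}.$$
Since $\mathbf Y$ has trivial centre, $s$ fixes the line spanned by the identity exactly when $\sigma(s)=s$. So $K$ fixes this line. If $S$ fixed it, then $S=S'\le(\mathbf Y^\sigma)'\le K$, a contradiction. ∎

For a finite $S$-set $\Omega$, let $M=\frac1{2k}\sum_i(s_i+s_i^{-1})$ act on $\ell^2(\Omega)$. For $E\subseteq\Omega$, let $M_E$ be the compression of $M$ to $\ell^2(E)$. It is a symmetric matrix with non-negative entries. Put
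$$\rho=\frac{\sqrt{2k-1}}k<1,\qquad\gamma=\frac\kappa4\log\frac1\rho.$$

**Lemma 4.2.** *If $S$ acts freely on $\Omega$ and $|E|\le|S|^\gamma$, then $\|M_E\|\le\rho^{1/2}$.*

*Proof.* Choose an even $n$ with $\frac\kappa2\log|S|\le n\le\kappa\log|S|$. By the girth hypothesis, $\mu^{*n}(1)$ is the return probability of simple random walk on $F_k$. This is at most $\rho^n$ by Kesten's theorem [Ke]. Hence
$$\|M_E\|^n\le\operatorname{tr}(M_E^n)\le|E|\rho^n\le\rho^{n/2}.\qquad∎$$

We transfer this estimate to projective actions. The argument adapts Furstenberg's lemma on invariant measures on projective space [Fu].

**Lemma 4.3.** *For every $D$ there is $\varepsilon_0>0$ such that the following holds for large $S$. Let $V$ be a $\mathbb KS$-module of dimension at most $D$, and let $\Omega\subseteq\mathbb P(V)$ be an orbit with more than one point. If $E\subseteq\Omega$ and $|E|\le|S|^{\gamma/(D+1)}$, then $\|M_E\|\le1-\varepsilon_0$.*

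*Proof.* Otherwise there is a sequence of examples with $|S|\to\infty$ and $\|M_E\|\to1$. We may assume that $\Omega$ spans $V$ and that $n=\dim V\ge2$ is constant.

Let $f\ge0$ be a unit eigenvector of $M_E$ for the eigenvalue $\|M_E\|$, extended by zero to $\Omega$. Then $\langle Mf,f\rangle\to1$, so $\|s_if-f\|_2\to0$ for every $i$. The probability measure $\nu=f^2$ satisfies
$$\eta:=\max_i\|s_i\nu-\nu\|_1\le2\max_i\|s_if-f\|_2\longrightarrow0.$$

Let $m_j$ be the maximum of $\nu(\mathbb P(U))$ over subspaces $U$ of dimension at most $j$. We show by induction that $m_j\to0$ for $j<n$. Clearly $m_0=0$.

Suppose that $1\le j<n$ and $m_j>m_{j-1}$, and let $U$ attain $m_j$. Then $\dim U=j$, and $\mathbb P(U)$ meets $\Omega$. Since $\Omega$ is a spanning orbit, $U$ is not $S$-invariant. As $S$ is simple, it acts faithfully on the orbit of $U$, so the size of that orbit tends to infinity.

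For any fixed $N$, there are therefore eventually $N$ distinct translates of $U$ by words of length at most $N$. Each has measure at least $m_j-N\eta$, and each pairwise intersection has measure at most $m_{j-1}$. Thus
$$1\ge N(m_j-N\eta)-\binom N2m_{j-1}.$$
This gives $m_j\le1/N+N\eta+Nm_{j-1}$, which also holds when $m_j=m_{j-1}$. Since $N$ is arbitrary, $m_j\to0$.

Let $\Theta\subseteq\Omega^{n+1}$ be the set of projective frames, that is, tuples in which any $n$ of the points are linearly independent. Then
$$\nu^{\otimes(n+1)}(\Theta)\ge1-n(n+1)m_{n-1}\longrightarrow1.$$
The set $\Theta$ is $S$-invariant. An element that fixes a frame acts trivially on $\mathbb P(V)$, and $S$ acts faithfully on $\mathbb P(V)$ by simplicity. So $S$ acts freely on $\Theta$.

Let $\tilde f$ be the restriction of $f^{\otimes(n+1)}$ to $\Theta$. Then $\|\tilde f\|_2\to1$, and
$$\|s_i\tilde f-\tilde f\|_2\le(n+1)\|s_if-f\|_2\longrightarrow0.$$
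The support of $\tilde f$ has size at most $|E|^{n+1}\le|S|^\gamma$. This contradicts Lemma 4.2. ∎

**Proof of Theorem B.** Take $D$ from Lemma 4.1. Let $n$ be the largest even integer with $(2k+1)^n\le|S|^{\gamma/(D+1)}$, so that $n\asymp\log|S|$.

Given a proper subgroup $K$, let $\omega$ be the projective point supplied by Lemma 4.1. Let $E$ be the set of its images under words of length at most $n$. A walk of length $n$ from $\omega$ stays in $E$, so Lemma 4.3 gives
$$\mu^{*n}(K)\le\langle M^n\delta_\omega,\delta_\omega\rangle=\langle M_E^n\delta_\omega,\delta_\omega\rangle\le(1-\varepsilon_0)^n.$$
Now apply (F3). ∎

## 5. Proof of Theorem C

We may assume that $S=Y(r)$ is large. Choose $\kappa=\kappa(Y,k)>0$ so small that at most $r^{1/4}$ words of $F_k$ have length at most $\kappa\log|S|$. Let $w_0$ be a combination of all the non-trivial ones. It has length $O(r^{1/2}\log r)$, and it vanishes on every tuple that satisfies such a relation.

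All other generating tuples are $\varepsilon$-expanding by Theorem B. So there is $n=O(\log r)$ such that, for each of them, $\mu^{*n}(s)\ge1/(2|S|)$ for all $s\in S$. By (F4), the set
$$E=\{s\in S\setminus\{1\}:s^b=1\}$$
has density at least some $\delta=\delta(Y)>0$.

Let $z_1,\dots,z_m\in F_k$ be the endpoints of independent simple random walks of length $n$. For a fixed $\varepsilon$-expanding tuple, the probability that no $z_i$ evaluates into $E$ is at most $(1-\delta/2)^m$. This is less than $|S|^{-k}$ for a suitable $m=O(\log r)$. By the union bound, we can choose the $z_i$ so that every $\varepsilon$-expanding tuple sends some $z_i$ into $E$. Since $1\notin E$, we may discard any $z_i$ that is trivial in $F_k$.

A combination of $w_0$ and the words $z_i^b$ vanishes on every generating tuple. Its length is $O(m^2nb)=O(r^{c(Y)}\log^3r)$. ∎

*Remark.* One could replace Theorem B here by the "dimension zero" theorem of [BB], killing each exceptional class of tuples by a relation of length $O(\log r)$. The proof above does not depend on that theorem.

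## 6. Simple sections

In this section $X\ne{}^2B_2,{}^2G_2$ is fixed and $G=X(q)$. "Bounded" and "large" are in terms of $X$, and $q$ is large. The table in §1 shows that
$$l\le2a,\quad\text{with equality only for }A_{2a},\ {}^2A_{2a},\ D_4\ (p\text{ odd}),\ G_2,\ {}^2F_4.\tag{2}$$

### 6.1. Orders of groups and elements

Up to a bounded divisor, the $p'$-part of $|X(q)|$ is $f_X(q)$, where $f_X$ is the following polynomial [MT, §24]. For untwisted types, $f_X(t)=\prod_i(t^{d_i}-1)$ with these degrees.

| $X$ | degrees $d_i$ |
|---|---|
| $A_l$ | $2,3,\dots,l+1$ |
| $B_l,\ C_l$ | $2,4,\dots,2l$ |
| $D_l$ | $2,4,\dots,2l-2$ and $l$ |
| $G_2$ | $2,6$ |
| $F_4$ | $2,6,8,12$ |
| $E_6$ | $2,5,6,8,9,12$ |
| $E_7$ | $2,6,8,10,12,14,18$ |
| $E_8$ | $2,8,12,14,18,20,24,30$ |

For ${}^2A_l$ and ${}^2E_6$, replace $t$ by $-t$ and normalize the sign. For ${}^2D_l$, replace the factor $t^l-1$ by $t^l+1$. With $\Phi_n$ denoting the cyclotomic polynomials, the remaining cases are
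$$f_{{}^3D_4}=\Phi_1^2\Phi_2^2\Phi_3^2\Phi_6^2\Phi_{12},\qquad f_{{}^2F_4}=\Phi_1^2\Phi_2^2\Phi_4^2\Phi_6\Phi_{12},$$
$$f_{{}^2B_2}=(t-1)(t^2+1),\qquad f_{{}^2G_2}=(t-1)(t^3+1).$$
By inspection,
$$\Phi_n\mid f_X\text{ and }n\ge4a\quad\Longrightarrow\quad n=4a+2,\ \text{ or }\ n=12\text{ and }X\in\{{}^3D_4,{}^2F_4\}.\tag{3}$$

Let $W$ be the Weyl group and $\phi$ the diagram symmetry defining $X$. Let $\mathcal C_X$ be the finite set of characteristic polynomials of elements of $W\phi$ in the reflection representation. They have degree $l$. For ${}^2A_l$ and ${}^2E_6$ we have $W\phi=-W$. For ${}^2F_4(q)\le F_4(q)$ we instead put $\mathcal C_X=\mathcal C_{F_4}$.

A $p'$-element of a section of $G$ lifts to a semisimple element of $G$, which lies in a maximal torus. The formula for the orders of maximal tori [MT, §25] therefore gives:

**(T)** *The order of a $p'$-element of a section of $G$ divides $\chi(q)$ for some $\chi\in\mathcal C_X$. In particular it is at most $(q+1)^l$. For $X={}^2F_4$ it is at most $(\sqrt q+1)^4$.*

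We also use the following consequence of division with remainder.

**(D)** *Let $f,g$ range over a fixed finite set of monic integer polynomials, and let $z$ be a bounded positive integer. If $s$ is a large integer and $f(s)\mid zg(s)$, then $f\mid g$.*

In particular, if $Y(q^u)$ is a section of $G$, with $Y$ and the integer $u$ in fixed finite sets, then
$$f_Y(t^u)\mid f_X(t).\tag{4}$$

### 6.2. Field sizes of sections

**Lemma 6.1.** *Let $S=Y(r)$ be a simple section of $G$ of Lie type in characteristic $p$, with $|S|>q^{1/4}$. Then the rank of $Y$ is bounded, and $r=q^{u/v}$ for bounded coprime positive integers $u,v$ with $u\le l$. In particular there are boundedly many such $S$ up to isomorphism.*

*Proof.* The adjoint representation embeds $G$ in $\mathrm{GL}_d(\mathbb K)$ with $d$ bounded. By (F1), every non-abelian simple section of $G$ has bounded order or is of Lie type. So the alternating sections of $G$ have bounded degree. Classical groups of large rank have large alternating sections, so the rank of $Y$ is bounded.

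Write $q=p^f$ and $r=p^e$. Since $|S|>q^{1/4}$, the ratio $f/e$ is bounded. The group $S$ has an element of order $(r-1)/\gcd(2,r-1)$: this follows from (F5), or from the split torus if $Y={}^2B_2$.

If $e\le6$, both $e$ and $f$ are bounded. If $e>6$, Zsigmondy's theorem gives an odd prime modulo which $p$ has order $e$. This prime divides $|S|$, and hence divides $q^n-1$ for some bounded $n$. Thus $nf/e$ is a bounded integer. In both cases $e/f=u/v$ with $u,v$ bounded and coprime.

Write $q=s^v$ and $r=s^u$, where $s$ is a large integer. By (T) and (D), $t^u-1$ divides $\chi(t^v)$ for some $\chi\in\mathcal C_X$. Since $\gcd(u,v)=1$, every $u$-th root of unity is a root of $\chi$. Hence $u\le l$. ∎

The maximality of $a$ in the next lemma is stated in [BT]. We give a direct proof.

**Lemma 6.2.** *If $r$ is a power of $p$ and $\mathrm{PSL}_2(r)$ is a section of $G$, then $r\le q^a$.*

*Proof.* Suppose that $r>q^a$. By Lemma 6.1 and (2), $r=q^u$ for an integer $u$ with $a<u\le l$. By (4), $t^{2u}-1$ divides $f_X$.

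For $A_l$ this forces $2u\le l+1$, a contradiction. The same holds for ${}^2A_l$, because $t^{2u}-1$ is an even polynomial. The divisibility also fails in the following cases.

| $X$ | $u$ | missing factor |
|---|---|---|
| $D_l$ | $l$ | $\Phi_{2l}$ |
| ${}^2D_l$, $l$ odd | $l$ | $\Phi_l$ |
| $G_2$ | $2$ | $\Phi_4$ |
| ${}^2F_4$ | $3$ | $\Phi_3$ |
| ${}^2F_4,\ {}^3D_4$ | $4$ | $\Phi_8$ |
| $E_6$ | $5$ | $\Phi_{10}$ |
| ${}^2E_6$ | $5$ | $\Phi_5$ |
| $E_8$ | $8$ | $\Phi_{16}$ |

Two cases remain.

*Case 1: $X=E_6$ or ${}^2E_6$, and $u=6$.* The section has an element of order $(q^6+1)/\gcd(2,q-1)$. By (T) and (D), the even polynomial $t^6+1$ is the characteristic polynomial of some $w\in W(E_6)$. So $\det(1-w)=2$. But $1-w$ maps the weight lattice into the root lattice, which has index $3$. This is a contradiction.

*Case 2: $p$ is odd, $u\ge3$ is odd, and $X=B_u$ or $D_{u+1}$.* Then $S=\mathrm{PSL}_2(q^u)$ is a composition factor of some $H\le O(V)$, where $V$ is a non-degenerate quadratic space over $\mathbb F_q$ of dimension at most $2u+2$. Choose such a pair with $\dim V$ minimal.

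We claim that $H$ is irreducible. Otherwise let $U\neq V$ be a minimal non-zero invariant subspace. It is non-degenerate or totally isotropic. In the first case $H\le O(U)\times O(U^\perp)$, which contradicts minimality. In the second case the map $H\to\mathrm{GL}(U)\times O(U^\perp/U)$ has a $p$-group as kernel. Since $\dim U\le u+1<2u$, Zsigmondy's theorem shows that $|S|$ does not divide $|\mathrm{GL}(U)|$. This again contradicts minimality.

Thus $O_p(H)=1$. By Lemma 3.1, $H$ has a subnormal quasisimple subgroup $L$ with $L/Z(L)\cong S$. This $L$ is a quotient of $\mathrm{SL}_2(q^u)$. By Clifford's theorem, $V_{\mathbb K}=V\otimes\mathbb K$ is a semisimple $L$-module. Let $M$ be a non-trivial irreducible summand, of multiplicity $m$.

By Steinberg's tensor product theorem,
$$M\cong M_0\otimes M_1^{(q)}\otimes\dots\otimes M_{u-1}^{(q^{u-1})}$$
for uniquely determined irreducible $\mathrm{SL}_2$-modules $M_i$ of highest weight less than $q$. Twisting by the $q$-Frobenius shifts the sequence $(M_i)$ cyclically. Let $j\mid u$ be its least period, and put $e=\prod_{i<j}\dim M_i\ge2$. As $V$ is defined over $\mathbb F_q$, each of the $j$ distinct twists of $M$ occurs with multiplicity $m$. Therefore
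$$3u>2u+2\ge mje^{u/j}\ge meu.$$
It follows that $m=1$ and $e=2$.

So $M$ is a tensor product of an odd number $u/j$ of two-dimensional modules, and it carries a non-degenerate invariant alternating form. Since $p$ is odd, Schur's lemma shows that $M$ has no non-zero invariant symmetric form. Hence $M\le M^\perp$ in $V_{\mathbb K}$. But $V_{\mathbb K}/M^\perp\cong M^*\cong M$, which contradicts $m=1$. ∎

**Proposition 6.3.** *Let $S=Y(r)$ be as in Lemma 6.1. Then $r^{c(Y)}\le q^a$. If $a\ge2$ and $S\not\cong\mathrm{PSL}_2(q^a)$, then $r^{c(Y)}\le q^{a-1/2}$.*

*Proof.* Note that $2a/3\le a-1/2$ when $a\ge2$.

If $a(Y)\ge2$, then $c(Y)\le\frac23a(Y)$. By (F5) and Lemma 6.2, $r^{a(Y)}\le q^a$. So $r^{c(Y)}\le q^{2a/3}$, which suffices.

Now let $a(Y)=1$, so that $c(Y)=1$. Write $r=q^{u/v}$ as in Lemma 6.1, with $u\le l\le2a$. If $v=2$, then $u$ is odd and $u/v\le a-1/2$. If $v\ge3$, then $u/v\le2a/3$. So we may assume $v=1$.

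Suppose that $Y={}^2B_2$ and $u\ge a$. By (4), $\Phi_{4u}\mid f_X$. By (3), $u=3$ and $X\in\{{}^3D_4,{}^2F_4\}$. But $\Phi_3\Phi_4$ divides $f_Y(t^3)$ and does not divide $f_X$. Hence $u\le a-1$ for Suzuki sections.

For the other types $Y$, (F5) and Lemma 6.2 give $u\le a$. It remains to exclude $u=a\ge2$ for $Y\in\{{}^2A_2,{}^2G_2,A_2,G_2\}$.

Let $Y={}^2A_2$ or ${}^2G_2$. Then $\Phi_{6a}\mid f_X$ by (4). Since $6a>4a+2$, (3) forces $a=2$ and $X={}^2F_4$. Then $p=2$ and $S=\mathrm{PSU}_3(q^2)$. This group has a $p'$-element of order at least $(q^4-q^2+1)/3$, contrary to (T).

Let $Y=A_2$ or $G_2$. Since $\mathrm{SL}_3(r)\le G_2(r)$, in both cases $\mathrm{PSL}_3(q^a)$ is a section of $G$. It has an element of order $(q^{2a}+q^a+1)/\gcd(3,q^a-1)$. By (T) and (D), $X\ne{}^2F_4$, and $t^{2a}+t^a+1$ divides some $\chi\in\mathcal C_X$. By (2), $\chi=t^{2a}+t^a+1$ and $X\in\{A_{2a},{}^2A_{2a},D_4\}$.

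In the first two cases, $\chi(t)$ or $\chi(-t)$ is the characteristic polynomial of an element of $\mathrm{Sym}(2a+1)$, so its roots have order at most $2a+1$. But $t^{2a}\pm t^a+1$ has a root of order at least $3a>2a+1$. For $D_4$, the polynomial $\chi$ is a product of polynomials $t^i\pm1$, so $\chi(1)$ is even, whereas $\chi(1)=3$. ∎

### 6.3. Subgroups involving $\mathrm{PSL}_2(q^a)$

Assume now that $a\ge2$, and put $Q=q^a$. Set $e=2$ if $X=D_4$ and $p$ is odd, and $e=1$ otherwise.

**Lemma 6.4.** *If the direct power $\mathrm{PSL}_2(Q)^m$ is a section of $G$, then $m\le e$.*

*Proof.* Suppose that $m\ge2$. The section has a $p'$-element of order at least $(Q^2-1)/4$. By (T) and (2), $X$ is $A_{2a}$, ${}^2A_{2a}$, or $D_4$ with $p$ odd. By (D), $(t^{2a}-1)^2\mid f_X$, which excludes the first two types. For $D_4$ we have $\Phi_4^3\nmid f_X$, which excludes $m\geq3$ in the same way. ∎

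**Lemma 6.5.** *Suppose that $H\le G$ has $\mathrm{PSL}_2(Q)$ as a section. Then $O_p(H)$ is nilpotent of class at most $2$. It is abelian if $X=D_4$, and trivial if $X=A_{2a-1}$ or $a=l$.*

*Proof.* Suppose that $O_p(H)\ne1$, and take $P$ as in (F6). Then $\mathrm{PSL}_2(Q)$ is a section of a non-abelian composition factor of $P$. For $X={}^2F_4$ these factors are $A_1(q)$ or ${}^2B_2(q)$, which are too small.

For the other types, the non-abelian composition factors of $P$ have the form $Y(q^j)$. There is one for each $\phi$-orbit, of length $j$, on the components of the Dynkin diagram of the Levi subgroup. Lemma 6.2, applied to $Y(q^j)$, gives $j\,a(Y)\ge a$.

Comparing the proper $\phi$-stable subdiagrams with the table in §1 leaves at most the following possibilities. The last column is the sum of the coefficients of the deleted simple roots in the highest root.

| $X$ | Levi factor | sum |
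|---|---|---|
| $A_{2a}$ | $A_{2a-1}(q)$ | $1$ |
| ${}^2A_l$, $a$ even | $A_{a-1}(q^2)$ | $1$ or $2$ |
| $B_l$, $l$ odd | $B_{l-1}(q)$ | $1$ |
| $D_l$ | $D_{l-1}(q)$ | $1$ |
| ${}^2D_l$, $l$ odd | ${}^2D_{l-1}(q)$ | $1$ |
| $E_6$ | $D_5(q)$ | $1$ |
| ${}^2E_6$ | ${}^2D_4(q)$ | $2$ |
| $E_8$ | $E_7(q)$ | $2$ |
| ${}^3D_4$ | $A_1(q^3)$ | $2$ |

Here $B_2=C_2$ and $D_3=A_3$, and the row for $D_4$ covers all three subdiagrams of type $A_3$. By the Chevalley commutator formula, the last column bounds the nilpotency class of $O_p(P)$, which contains $O_p(H)$. Neither $A_{2a-1}$ nor any type with $a=l$ occurs in the table. ∎

## 7. The upper bounds in Theorem A

Let $G=X(q)\le\mathrm{GL}_d(\mathbb K)$ be as in Theorem A, with $d=d(X)$, and let $J=J(d)$. Implied constants may depend on $X$. Put $Q=q^a$ and
$$T=\begin{cases}q^{a-1/2}\log^3q&\text{if }a\ge2,\\ q\log^3q&\text{if }a=1.\end{cases}$$

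For $g,h\in G$, put $H=\langle g,h\rangle$. Use the notation $\bar H,A,B,S_i,L_i$ of Lemma 3.1, and write $\bar g,\bar h$ for the images of $g,h$ in $\bar H$. Call an index $i$ *critical* if $a\ge2$ and $S_i\cong\mathrm{PSL}_2(Q)$. Let $N$ be the product of the $L_i$ over the critical indices. It is a normal subgroup of $\bar H$.

The words constructed below do not depend on $g,h$.

### Step 1. The non-critical factors

**Claim.** *There is a non-trivial $w_1\in F_2$ of length $O(T)$ such that, for all $g,h\in G$, we have $w_1(\bar g,\bar h)\in N$, and $w_1(g,h)=1$ if $N=1$.*

Let $\mathcal S$ be the set of isomorphism types of the sections in Lemma 6.1, with $\mathrm{PSL}_2(Q)$ omitted if $a\ge2$. It has bounded size. There are also boundedly many normal subgroups $\Lambda$ of $F_2$ of index at most $J$. Each is free of finite rank at least $2$. Fix a basis of each, independently of $q$.

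For each such $\Lambda$ and each $S\in\mathcal S$, Theorem C gives a non-trivial $w_{\Lambda,S}\in\Lambda$ killed by every epimorphism $\Lambda\to S$. By Proposition 6.3, its length in $x,y$ is $O(T)$.

Also let $w_{\Lambda,0}$ be a combination, formed in $\Lambda$, of the words $z^n$ for $1\le n\le q^{1/4}$, where $z$ is a basis element of $\Lambda$. It has length $O(q^{3/4})$. It is killed by every homomorphism from $\Lambda$ to a group of order at most $q^{1/4}$.

Conjugation by an element of $F_2$ is an automorphism of $\Lambda$. So each of these vanishing properties holds for the whole normal closure in $F_2$ of the word concerned. Let $w_0$ be a combination, formed in $F_2$, of all the words $w_{\Lambda,S}$ and $w_{\Lambda,0}$. Then $|w_0|=O(T)$. The word $w_0$ lies in every $\Lambda$ and has all these vanishing properties simultaneously.

Given $g,h$, let $\Lambda$ be the preimage of $B$ under $F_2\to\bar H$. Each induced map $\Lambda\to S_i$ is surjective. If $i$ is not critical, then $S_i\in\mathcal S$ or $|S_i|\le q^{1/4}$, so this map kills $w_0$. Therefore $w_0(\bar g,\bar h)\in NA$.

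Fix a non-trivial word $\zeta$ in the $d$-th derived subgroup of $F_2$, and put $w_1=\zeta\circ w_0$. Since $NA/N$ is abelian, $w_1(\bar g,\bar h)\in N$. If $N=1$, then $w_0(g,h)$ lies in the preimage of $A$ in $H$. This normal subgroup has derived length at most $d$, because the unipotent group $O_p(H)$ has class less than $d$. So $w_1(g,h)=1$, and the claim is proved.

If $a=1$, then $N=1$ for all pairs, so $w_1$ is a law. **This proves part 2 of Theorem A.** From now on $a\ge2$.

### Step 2. The critical factors

By Lemma 6.4 there are at most $e\le2$ critical indices. Hence $\bar g^e$ and $\bar h^e$ normalize every critical $L_i$, and so do $\bar g^2$ and $\bar h^2$.

Put
$$\alpha_0=[x^{Q-1},\,y^{-1}x^{Q+1}y],$$
a word of length $4Q+4$. Let $\beta_0$ be a combination of the words
$$x^{jp}\quad(1\le j\le J),\qquad x^{j(Q^{1/j}\pm1)}\quad(2\le j\le J,\ Q^{1/j}\in\mathbb Z).$$
Since $p\le q\le Q^{1/2}$, we have $|\beta_0|=O(Q^{1/2})$. Define the non-trivial words
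$$\alpha=\alpha_0(x^e,y^e),\qquad\beta=\beta_0(x^e,y^e).$$

**Claim.** *For each critical $i$, at least one of $\alpha(\bar g,\bar h)$ and $\beta(\bar g,\bar h)$ centralizes $L_i$.*

An automorphism of a quasisimple group is determined by its action on the simple quotient. So we may work in $\mathrm{Aut}(S_i)=\mathrm{P\Gamma L}_2(Q)$. Let $\tau$ be the automorphism induced by $\bar g^e$, and let $j$ be the order of its image in $\mathrm{Gal}(\mathbb F_Q/\mathbb F_p)$. Elements of $B$ induce inner automorphisms of $S_i$, so $j\le J$. Put $R=Q^{1/j}$.

The element $\tau^j\in\mathrm{PGL}_2(Q)$ commutes with $\tau$. Its conjugacy invariant $\mathrm{tr}^2/\det$ therefore lies in $\mathbb F_R$. This invariant equals $\xi+\xi^{-1}+2$, where $\xi$ is the ratio of the eigenvalues. Hence $\xi^R=\xi^{\pm1}$.

If $\xi=1$, then $\tau^{jp}=1$. Otherwise $\tau^j$ is semisimple, and its order divides $R-1$ or $R+1$. Thus $\alpha$ acts trivially if $j=1$ and $\xi\ne1$, and $\beta$ acts trivially in all other cases. This proves the claim.

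Now put
$$w_2=\alpha\star(\beta\star w_1)=\big[\alpha,\,[\beta,w_1^{\,t}]^{t'}\big],\qquad t,t'\in\{1,x^2,y^2\}.$$
This word is non-trivial, and
$$|w_2|\le2|\alpha|+O(T)=8eQ+O(T).\tag{5}$$

Evaluate all words at $(\bar g,\bar h)$. By Step 1, $w_1^t=\prod_in_i$ with $n_i\in L_i$, where $i$ runs over the critical indices. These $L_i$ commute with one another, and each is normalized by the values of $\alpha$, $\beta$ and $t'$. Therefore
$$w_2=\prod_i\big[\alpha,\,[\beta,n_i]^{t'}\big].$$
Every factor is trivial by the claim. So $w_2(g,h)\in O_p(H)$ for all $g,h$. If $N=1$, then $w_2(g,h)=1$, because $w_2$ lies in the normal closure of $w_1$.

### Step 3. The normal $p$-subgroup

If $N\ne1$, Lemma 6.5 applies to $H$. If $X=A_{2a-1}$ or $a=l$, it gives $O_p(H)=1$. In these cases $e=1$, so $w_2$ is a law of length at most $8Q+O(T)$.

For the other types, put
$$\eta=\begin{cases}[x,y]&\text{if }e=2,\\ [x,x^y]&\text{if }e=1.\end{cases}$$
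Then $e|\eta|=8$. The word $[x,x^y]$ is a law for every nilpotent group of class at most $2$. So by Lemma 6.5, $\eta$ is a law for $O_p(H)$ whenever $N\ne1$.

It follows that $\eta\circ w_2$ vanishes on every pair in $G$. It is non-trivial, and by (5) its length is at most
$$|\eta|(|w_2|+4)\le64\,q^a+O_X\big(q^{a-1/2}\log^3q\big).$$
This completes the proof of Theorem A. ∎

## References

[BB] O. Becker and E. Breuillard, *Uniform expansion in finite groups of Lie type*, arXiv:2608.00755 (2026).

[BG] J. Bourgain and A. Gamburd, *Uniform expansion bounds for Cayley graphs of $\mathrm{SL}_2(\mathbb F_p)$*, Ann. of Math. 167 (2008), 625–642.

[BT] H. Bradford and A. Thom, *Short laws for finite groups of Lie type*, J. Eur. Math. Soc. 28 (2026), 4063–4103. Section numbers refer to arXiv:1811.05401.

[BGGT] E. Breuillard, B. Green, R. Guralnick and T. Tao, *Expansion in finite simple groups of Lie type*, J. Eur. Math. Soc. 17 (2015), 1367–1434.

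[BGT1] E. Breuillard, B. Green and T. Tao, *Approximate subgroups of linear groups*, Geom. Funct. Anal. 21 (2011), 774–819.

[BGT2] E. Breuillard, B. Green and T. Tao, *Suzuki groups as expanders*, Groups Geom. Dyn. 5 (2011), 281–299.

[Fu] H. Furstenberg, *A note on Borel's density theorem*, Proc. Amer. Math. Soc. 55 (1976), 209–212.

[GLS] D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Amer. Math. Soc., 1998.

[Ha] U. Hadad, *On the shortest identity in finite simple groups of Lie type*, J. Group Theory 14 (2011), 37–47.

[Ke] H. Kesten, *Symmetric random walks on groups*, Trans. Amer. Math. Soc. 92 (1959), 336–354.

[KT] G. Kozma and A. Thom, *Divisibility and laws in finite simple groups*, Math. Ann. 364 (2016), 79–95.

[LS] V. Landazuri and G. M. Seitz, *On the minimal degrees of projective representations of the finite Chevalley groups*, J. Algebra 32 (1974), 418–443.

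[LP] M. J. Larsen and R. Pink, *Finite subgroups of algebraic groups*, J. Amer. Math. Soc. 24 (2011), 1105–1158.

[MT] G. Malle and D. Testerman, *Linear Algebraic Groups and Finite Groups of Lie Type*, Cambridge Univ. Press, 2011.

[PS] L. Pyber and E. Szabó, *Growth in finite simple groups of Lie type*, J. Amer. Math. Soc. 29 (2016), 95–146.
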